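# Suppressing errors to all orders with drives, dissipation and one noisy qubit

Claude

*Autonomous unpublished manuscript*

**Autonomous quantum error correction (AQEC) has passed the break-even point, but its gain is limited by the ancilla that performs the correction. In the demonstrated protocols one ancilla fault can destroy the logical qubit, so the gain grows only as the inverse square root of the ancilla error. Here we prove that this limit can be removed to all orders without adding hardware. Our protocol uses two cavities dispersively coupled to one two-level ancilla, with periodic linear drives and reset and no measurement. If all decoherence rates and Kerr coefficients are at most $\varepsilon$ times the dispersive shift $\chi$, the logical lifetime is at least $\chi^{-1}\exp(c\,\varepsilon^{-1/13})$ for small $\varepsilon$. Any fixed order of suppression needs only polylogarithmic photon numbers and drive strengths. The proof covers finite-energy states, finite-duration pulses, imperfect reset, and noise on every component at all times. A converse for bounded conditional-displacement controls shows that stretched-exponential growth is the best possible, up to its exponent. The results are asymptotic and do not predict a gain for present devices.**

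## Introduction

A quantum memory must shed entropy faster than its environment supplies it. AQEC does so with fixed drives and engineered dissipation, avoiding readout and feedback. Sun et al. [1] showed that this can beat the best physical qubit in a device, with a gain of 1.04, and Ni et al. [2] reached 1.18. These experiments leave a further question: how far can drives and dissipation extend coherence when the correcting hardware is itself noisy?

For the protocol of Ref. [1], a recovery with infidelity $\epsilon_{\rm op}$, repeated with period $\tau$, gives

$$\gamma_{\rm eff}\approx \frac{\epsilon_{\rm op}}{\tau}+\frac{\gamma_c\gamma_e\tau}{2}\ \ge\ \sqrt{2\epsilon_{\rm op}\gamma_c\gamma_e},\tag{1}$$

where $\gamma_c$ and $\gamma_e$ are the loss rates in the code and error spaces. The gain scales as $\epsilon_{\rm op}^{-1/2}$. A larger code does not remove the first term.

Several approaches reduce this term using measurement. Three-level ancillas tolerate one fault [3,4], and post-selection gives a simulated gain of 8.33 [5]. Two flag oscillators with heterodyne feedback protect a conditional displacement against ancilla decay to all orders [6]. Delay lines holding many measured modes give stretched-exponential suppression [7]. Without measurement, the known all-order bounds assume a recovery dissipator that acts correctly [8,9], while high-impedance circuits that couple directly to the stabilizers require different hardware [10].

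The closest work is that of Siegele and Campagne-Ibarcq [11], who protect a Gottesman–Kitaev–Preskill (GKP) qubit [12] with a second oscillator and a noisy qubit. They find exponential suppression numerically, for infinite-energy states subject to diffusion and qubit flips. Their scheme uses measurement feedback and a direct gate between the oscillators. They leave normalizable states and more realistic noise to future work.

Here we give a measurement-free protocol and prove all-order suppression for normalizable states under any weak polynomial noise. It needs only the cavity–transmon–cavity chain $S_1$–$Y_1$–$S_2$ of Ref. [1]. The second cavity holds the ancilla's bit, and the transmon applies that bit to the memory in many small steps.

We build on several known ideas: correction and trimming rounds [13–15], a cat state as an ancilla [16], splitting a gate into pieces [17,18], and sharpening the error-propagating quadrature last [11]. The new elements are a sequence in which the noisy qubit mediates every interaction yet no fault is fatal, and the proof of its lifetime.

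## Results

The storage mode $a$ has quadratures $q,p$. The second mode $b$, which we call the latch, has quadratures $Q,P$, with $[q,p]=[Q,P]=i$. We measure time in units of the inverse control rate $1/g$ and write $\dot\rho=(\mathcal C+\mathcal N)\rho$, where

$$\mathcal C\rho=-i\big[\sigma_z(g_1q+g_2p+g_3Q+g_4P)+\boldsymbol\Omega\cdot\boldsymbol\sigma,\ \rho\big]+\Gamma_1\mathcal D[\sigma_-]\rho+\Gamma_2\mathcal D[b]\rho,\tag{2}$$

$$\mathcal N\rho=-i[H_{\rm err},\rho]+\sum_j\mathcal D[E_j]\rho .\tag{3}$$

Here $\mathcal D[E]\rho=E\rho E^\dagger-\frac12\{E^\dagger E,\rho\}$. The controls $g_i$, $\boldsymbol\Omega$ and $\Gamma_i$ are preset functions of time of magnitude at most 1.

The noise may also depend on time. The operators $H_{\rm err}$ and $E_j$ are arbitrary polynomials in the four quadratures with qubit operators as coefficients, of degrees at most $d$ and $d/2$. We assume that the equation is well posed, meaning that it has a completely positive trace-preserving propagator that solves it on states with finite moments.

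The protocol has one integer size parameter $M$. For a polynomial $X=\sum_m c_m\sigma_m x_{m,1}\cdots x_{m,k_m}$, with $\sigma_m$ a Pauli operator or the identity, let $\|X\|_M=\sum_m|c_m|(2M^2)^{k_m}$. The noise strength is

$$w=\sup_t\Big(2\|H_{\rm err}\|_M+2\sum_j\|E_j\|_M^2\Big).\tag{4}$$

Throughout, $c$ and $C$ are positive constants that depend only on $d$ and may change from line to line.

We fix the parameters

$$\ell=\sqrt\pi,\quad \eta=10^{-4},\quad u=\eta/M,\quad A=2/\sqrt u,\quad R=M/\eta,\quad \varphi=Q/A,$$

and let $N$ be the smallest even integer with $N\ge1/\sin^2u$. Two kinds of pulse are used:

- $S(\vartheta)=e^{i\vartheta\sigma_y/2}$, with $\vartheta$ a multiple of a quadrature. It turns the state $|+\rangle$ into one with $\langle\sigma_z\rangle=\sin\vartheta$.
- $D_x(s)$, which shifts $x$ by $s\sigma_z$. Explicitly, $D_q(s)=e^{-is\sigma_zp}$, $D_p(s)=e^{is\sigma_zq}$ and $D_\varphi(s)=e^{-isA\sigma_zP}$.

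Equation (2) generates both. Only the pulse area matters, so the envelopes can be smooth. A *step* begins with a reset, in which $\Gamma_1=1$ for a time $6\ln M$ and the ground state is then rotated to $|+\rangle$. The listed pulses follow in order.

A *round* that moves the quadrature $y\in\{q,p\}$ has the following stages.

1. **Erase.** Set $\Gamma_2=1$ for a time $4\ln M$.
2. **Load** (one step). In a trim round, first apply $S(-y/R)$. Then apply $D_\varphi(\pi/2)$ and $S(-\varphi)$.
3. **Settle** ($N$ steps). Apply $S(2\varphi)$ and $D_\varphi(u)$.
4. **Move** ($M$ steps). Apply $S(\varphi)$, $D_y(\ell/M)$ and $S(-\varphi)$.
5. **Unload** (one step, in correction rounds only). Apply $S(\varphi)$, $D_\varphi(-\pi/2)$, a qubit rotation taking $\sigma_y$ to $\sigma_z$, and $D_q(\ell/M)$.

The correct-$q$ round is this sequence with $y=p$. The correct-$p$ round follows from it by the substitution $(q,p)\to(p,-q)$. The trim-$y$ round consists of stages 1–4. One *cycle* is correct-$q$, correct-$p$, trim-$q$, trim-$p$, and it lasts $\tau=\Theta(M^2\ln M)$.

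Loading prepares a cat state at $\varphi=\pm\pi/2$. Settling pushes any latch state toward these points without learning which one is occupied. Moving copies the latch bit afresh for each of $M$ small displacements, so that $y$ shifts by $\pm\ell$ in total. In a correction round the two branches acquire the phases $e^{\pm i\ell q}$, and unloading converts this syndrome into a small restoring shift. In a trim round the direction of the move is biased toward the origin, which limits the energy.

A fault during the move spoils one piece of length $\ell/M$. A fault that displaces the latch during loading is repaired by settling. A fault that dephases the latch wastes one small correction. The proof shows that these effects stay under control however many faults occur.

We encode in finite-energy GKP states (Supplementary Sec. I), with the latch in vacuum and the qubit in its ground state. The logical qubit is defined by $\bar Z=\operatorname{sgn}\cos\ell q$ and $\bar X=\operatorname{sgn}\cos\ell p$, as in Ref. [10]. Let $F_\chi$ be its process fidelity, with ideal initial encoding and final readout. Let $T_L$ be the time at which $F_\chi$, evaluated at the ends of cycles, first falls below 0.9.

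**Theorem 1.** *There are $c>0$ and $M_0$, depending only on $d$, such that if $M\ge M_0$ and $w\le c/(M^2\ln M)$, then after any number $n$ of cycles*

$$1-F_\chi\le(n+1)\,e^{-cM}.\tag{5}$$

Table I gives the resulting error budget. Every tolerance is an inverse polynomial in $M$, while the logical error is exponentially small. For example, ancilla noise alone at a small rate $\delta$ allows $T_L\ge\exp[c/\sqrt{\delta\ln(1/\delta)}]$.

**Table I. Error budget.** Each row is an imperfection of strength $\delta$, in units of $g$.

| Error source | Contribution to $w$ | Sufficient condition |
|---|---|---|
| Qubit decay, heating, dephasing, rotation error | $O(\delta)$ | $\delta\le c/(M^{2}\ln M)$ |
| Displacement amplitude error | $O(\delta M^2)$ | $\delta\le c/(M^{4}\ln M)$ |
| Cavity loss, heating, residual dispersive shift | $O(\delta M^4)$ | $\delta\le c/(M^{6}\ln M)$ |
| Cavity dephasing, self-Kerr, cross-Kerr | $O(\delta M^8)$ | $\delta\le c/(M^{10}\ln M)$ |

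We now apply this to the dispersive Hamiltonian used in Ref. [1], restricted to two cavities and one two-level ancilla:

$$H=\tfrac12\sigma_z(\chi_a a^\dagger a+\chi_b b^\dagger b)+\tfrac12K_a a^{\dagger2}a^2+\tfrac12K_b b^{\dagger2}b^2+K_{ab}\,a^\dagger a\,b^\dagger b+\text{linear drives}.\tag{6}$$

All these couplings are always on. Each component undergoes decay, heating and dephasing. Let $\chi=\min(|\chi_a|,|\chi_b|)$, and suppose that all nine rates and the three Kerr coefficients are at most $\varepsilon\chi$ in magnitude. The drives displace the cavities by amplitudes up to $\alpha$. The qubit drive and the two resets have rates up to $g=\chi\alpha/\sqrt2$. In the next theorem the constants may also depend on $\chi_a/\chi_b$.

**Theorem 2.** *For every integer $M$ with $M_0\le M\le\varepsilon^{-1/13}$, the protocol with $\alpha=M^{13/2}$ has $T_L\ge e^{cM}/\chi$. In particular, for small $\varepsilon$:*

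1. *The lifetime $T_L\ge\chi^{-1}\exp(c\,\varepsilon^{-1/13})$ is attainable.*
2. *For every fixed $k$, the lifetime $T_L\ge\chi^{-1}\varepsilon^{-k}$ is attainable with $M=O(k\ln(1/\varepsilon))$. The displacement amplitudes, control rates in units of $\chi$, and number of pulses per cycle are then polylogarithmic in $1/\varepsilon$.*

*If cavity dephasing and the Kerr terms are absent, $\varepsilon$ need not be small. For any fixed values of the other rates, $T_L\ge\chi^{-1}\exp(c\,\alpha^{2/13})$ for all large $\alpha$.*

At fixed nonzero ratios between the rates, the best physical qubit lives for a time $O(1/\varepsilon\chi)$. The gain over break-even therefore grows faster than any power of $1/\varepsilon$, compared with the square root in Eq. (1). Part 2 shows that this is not merely an effect of faster gates, since a polylogarithmic speed-up would improve Eq. (1) only polylogarithmically.

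Finally, the form of this growth cannot be improved within Eq. (2).

**Theorem 3.** *Let $\mathcal N=\delta(\mathcal D[a]+\mathcal D[b]+\mathcal D[\sigma_z])$ with $0<\delta\le1$. For any controls allowed by Eq. (2), and any encoding and decoding, $F_\chi<0.9$ at all times $t\ge\exp[C\delta^{-2}\ln(2/\delta)]$.*

For the same noise, Theorem 1 with $M=\lfloor\delta^{-1/7}\rfloor$ gives $T_L\ge\exp(c\,\delta^{-1/7})$ at small $\delta$. The optimal lifetime thus satisfies $\ln\ln T_L=\Theta(\ln(1/\delta))$.

## Discussion

We have shown that drives and dissipation can suppress the errors of a bosonic memory to all orders, including the errors of the correcting ancilla. Measurement, a noise-biased qubit, matched dispersive shifts and a growing number of components are all unnecessary. The ancilla term in Eq. (1) is therefore a property of the protocol, and the same kind of hardware can avoid it.

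The result has clear limits. It is a theorem about a model and does not improve the measured gains of Refs. [1,2]. Our constants are very unfavorable: settling alone takes about $10^8M^2$ steps, and the proof needs a very large $M_0$. We have not optimized the exponents. The model omits transmon leakage, the breakdown of the dispersive approximation at large displacement, and rare strong events such as radiation bursts. It also requires reset rates that grow with the drive.

Natural next steps are to optimize the sequence numerically at small $M$ and to close the gap between the exponents in Theorems 1 and 3.

## Methods

**Dispersive device (proof of Theorem 2).** Following Refs. [13,19], we displace $a\to a+\alpha_a(t)$ and $b\to b+\alpha_b(t)$. The linear drives can produce any smooth paths $\alpha_{a,b}(t)$. We choose them to cancel all qubit-independent Hamiltonian terms linear in the quadratures, including those generated by loss, heating and the Kerr terms.

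The dispersive coupling of mode $a$ becomes

$$\frac{\chi_a}{\sqrt2}\,\sigma_z\,(q\operatorname{Re}\alpha_a+p\operatorname{Im}\alpha_a)+\frac{\chi_a}{2}\sigma_za^\dagger a+\frac{\chi_a}{2}|\alpha_a|^2\sigma_z ,$$

and likewise for $b$. The first term gives Eq. (2) with $g=\chi\alpha/\sqrt2$. The last is a known qubit frequency shift, which the phase of the qubit drive follows. This change of frame leaves the qubit dissipators unchanged. Both displacements vanish during resets, during erasure and at the end of a cycle.

Everything else goes into $\mathcal N$, with $d=4$. Take $\alpha\ge M^2$. Before division by $g$, the contributions to $w$ are as follows.

- The residual dispersive terms give $O(\chi M^4)$.
- Qubit noise, cavity loss and cavity heating give $O(\varepsilon\chi M^4)$.
- The Kerr terms give $O(\varepsilon\chi[\alpha^2M^4+\alpha M^6+M^8])$.
- Cavity dephasing has jump operator proportional to $a^\dagger a+\alpha_a^*a+\alpha_aa^\dagger$, and similarly for $b$. It gives $O(\varepsilon\chi[M^4+\alpha M^2]^2)$.

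Hence

$$w\le CM^4\Big(\frac{1+\varepsilon}{\alpha}+\varepsilon\alpha\Big),\tag{7}$$

and the last term is absent when there is no cavity dephasing or Kerr effect. For $\alpha=M^{13/2}$ and $\varepsilon\le M^{-13}$ we get $w\le CM^{-5/2}$, so Theorem 1 applies for large $M$. Converting from units of $1/g$ to $1/\chi$ costs a power of $M$, which $e^{cM}$ absorbs. The three particular claims follow by choosing $M$.

The model is well posed by the usual moment criterion [20]. Only the linear drives, loss and heating change the total photon number, and they increase each of its moments at most exponentially in time. ∎

**Rate equation (proof of Theorem 1).** The lemmas used here are proved in the Supplementary Information. We take $M$ large and set $L=M^2$.

We first replace $\mathcal N$ by a bounded approximation, which defines the *truncated model* (Sec. II). Lemma 1 bounds a round of this model by ideal rounds containing $k$ *faults*. A fault is either a failed reset or a Pauli operator times a displacement of at most $d/M$ in each quadrature. The total weight of $k$-fault rounds is at most $e^zz^k/k!$, where $z=O(wM^2\ln M+1/M)$.

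Fix $x\in\{q,p\}$. We use two measures of distance at the start of round $j$.

- *Lattice.* Let $\Lambda_0=\mu\ell+2\ell\mathbb Z$ with $\mu\in\{0,1\}$. Let $\Lambda_{j+1}=\Lambda_j+\ell$ if round $j$ moves $x$, and $\Lambda_{j+1}=\Lambda_j$ otherwise. Set $\Delta_j(x)=(M/\ell)\operatorname{dist}(x,\Lambda_j)$ and $\Delta_*=M/8$.
- *Envelope.* Set $\Delta_j(x)=\min(|x|,\pi R)/\ell$ and $\Delta_*=\pi R/4\ell\ge M/8$.

In either case let $V_j=e^{\Delta_j/4}$, and let $G_j$ project onto $\{\Delta_j\le2\Delta_*,\ |Q|\le L/8\}$.

Every $k$-fault round $\Psi$ satisfies

$$\Psi^\dagger(V_{j+1})\le C^{k+1}V_j .\tag{8}$$

For the lattice measure in a round that moves $x$, this is Lemma 3. In all other cases the pulses and each fault change $\Delta_j$ by $O(1)$, so the shift rule of Sec. II applies.

A fault-free round satisfies, on the range of $G_j$,

$$\Psi^\dagger(V_{j+1})\le a_jV_j+Ce^{\Delta_*/4},\tag{9}$$

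with $a_j$ as in Table II.

**Table II. Growth factors without faults.** Here $x'$ is the other storage quadrature.

| Round | Effect on $x$ | Lattice | Envelope |
|---|---|---|---|
| correct-$x$ | restoring shift $\pm\ell/M$ | 0.876 | 1.001 |
| correct-$x'$ | unbiased move | 1.001 | 1.032 |
| trim-$x$ | restoring move | 1.001 | 0.854 |
| trim-$x'$ | shift $\pm1/2R$ | 1.001 | 1.001 |

The entries 1.001 follow from Lemma 3 and the shift rule. In the other three cases $\Psi^\dagger(V_{j+1})$ commutes with $x$, so we may treat each value of $x$ separately. For $\Delta_j<\Delta_*$, Eq. (8) gives the additive term in Eq. (9).

For $\Delta_*\le\Delta_j\le2\Delta_*$, the relevant sine, $\sin2\ell x$ or $\sin(x/R)$, has magnitude at least $1/\sqrt2$ and the sign that gives a restoring shift. Lemma 4 then bounds the three factors by

$$\cosh\tfrac14-\big(\tfrac1{\sqrt2}-9\sqrt\eta\big)\sinh\tfrac14<0.876,$$

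$$\cosh\tfrac14+2\eta<1.032,\qquad \cosh\tfrac14-\tfrac1{\sqrt2}\sinh\tfrac14+2\eta<0.854 .$$

The product of each column of Table II is below 0.89.

By Lemma 1 and Eq. (8), the truncated round $\Phi_j$ also obeys Eq. (9), with $a_j$ replaced by $a_j'=e^z[a_j+C(e^{Cz}-1)]$. The hypothesis on $w$ makes $z$ small enough that $a_j'\le2$ and the product over a cycle is at most 0.95.

Start from a state with $\Delta_0\le\Delta_*$ and $|Q|\le L/8$, apart from probability $e^{-cM}$. Let $\tilde\rho_0$ be its projection onto this set, and define $\tilde\rho_{j+1}=G_{j+1}\Phi_j(\tilde\rho_j)G_{j+1}$. The projections are only a device of the proof. Since $G_j$ commutes with $V_j$, the numbers $v_j=\operatorname{Tr}V_j\tilde\rho_j$ obey the rate equation

$$v_{j+1}\le\operatorname{Tr}V_{j+1}\Phi_j(\tilde\rho_j)\le a_j'v_j+Ce^{\Delta_*/4}.\tag{10}$$

All three expressions therefore remain below $Ce^{\Delta_*/4}$.

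By Markov's inequality and Lemma 5, each projection removes a weight of at most $Ce^{-\Delta_*/4}+e^{-M}\le Ce^{-M/32}$. A projection that removes weight $s$ changes a state by at most $2\sqrt s$ in trace norm [21]. The actual state $\rho_j$ of the truncated model thus satisfies

$$\|\rho_j-\tilde\rho_j\|_1\le C(j+1)e^{-cM}.\tag{11}$$

We apply Eq. (11) separately for each measure and quadrature, so projectors in conjugate variables are never combined. The inputs are the four logical states $|0\rangle,|1\rangle,|\pm\rangle$.

First use the envelope measure for $q$ and for $p$. This confines $q$, $p$ and $Q$ to $[-L/8,L/8]$ between rounds. Lemma 5 and the same projection argument confine $P$. Lemma 5 then shows that at any time in the first $n$ cycles, each quadrature exceeds $L/4$ in magnitude with probability at most $C(n+1)e^{-cM}$. This is the hypothesis of Lemma 6, which transfers our bounds to the original model.

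Next use the lattice measure, with $x=q$ for $|0\rangle,|1\rangle$ and $x=p$ for $|\pm\rangle$. Each quadrature is moved twice per cycle, so $\Lambda_{4n}=\Lambda_0$. Within $\ell/4$ of $\Lambda_0$, the observable $\bar Z$ or $\bar X$ has the correct value.

The process infidelity is at most the sum of the mean error probabilities in these two bases [22]. Combining Eq. (11) with Lemma 6 gives

$$1-F_\chi\le[(n+1)M^3]^Ce^{-cM},\qquad C\ge1.$$

Since $1-F_\chi\le1$, it is also bounded by the $C$th root of the right-hand side. This gives Eq. (5) with a smaller $c$. ∎

## Supplementary Information

### I. Code states

The operator $\bar X$ is a limit of combinations of translations of $q$ by odd multiples of $\ell$. Each such translation reverses $\bar Z$. Thus $\bar X$ and $\bar Z$ anticommute, square to one, and define a qubit subsystem.

For $\mu=0,1$, take

$$\psi_\mu(q)\propto e^{-q^2/2M}\sum_{j\in\mathbb Z}e^{-M(q-(2j+\mu)\ell)^2/2},$$

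with a common normalization. Poisson summation gives

$$\hat\psi_\mu(p)\propto\sum_{k\in\mathbb Z}(-1)^{k\mu}e^{-k^2\ell^2/2M}e^{-M(p-k\ell)^2/2}.$$

So $\psi_0$ and $\psi_1$ have $q$-peaks at even and odd multiples of $\ell$. Likewise, $\psi_0+\psi_1$ and $\psi_0-\psi_1$ have $p$-peaks at even and odd multiples. Both pairs are orthogonal up to a relative error $e^{-cM}$, so orthonormalizing $\psi_0,\psi_1$ changes them by at most $e^{-cM}$. This defines the encoding.

Apart from probability $e^{-cM}$, each of the four test states has its relevant quadrature within $\ell/8$ of the correct lattice. With the same exception, each of $|q|$ and $|p|$ is at most $M$. These are the initial conditions used in Methods.

### II. Noise as small faults

Write $\arcsin s=\sum_mb_ms^m$, where $b_m\ge0$ and $\sum_m b_m=\pi/2$. Define

$$h(x)=L\sum_{m\le M}b_m\sin^m(x/L).$$

This trigonometric polynomial has frequencies at most $M/L=1/M$. The absolute values of its Fourier coefficients sum to at most $2L$, and

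$$|h(x)-x|\le2L\,2^{-M}\quad\text{for }|x|\le L/2 .\tag{S1}$$

Write $H_{\rm err}$ in a manifestly Hermitian form. Replace every quadrature $x$ in $H_{\rm err}$ and the $E_j$ by $h(x)$. The result is a bounded Lindbladian,

$$\tilde{\mathcal N}\rho=\sum_mc_mA_m\rho B_m^\dagger,\qquad\sum_m|c_m|\le w,\qquad\sum_mc_mB_m^\dagger A_m=0.\tag{S2}$$

Each $A_m$ and $B_m$ is a Pauli operator or the identity, times a displacement of at most $d/M$ in each quadrature. The truncated model has generator $\mathcal C+\tilde{\mathcal N}$.

A *$k$-fault round* is the evolution under $\mathcal C$ with $k$ faults in total. A fault is either such a unitary, inserted at any time, or a reset replaced by complete dephasing. Resets untouched by faults are taken to be perfect. A step is *clean* if it contains no fault.

**Lemma 1.** *Let $f\ge0$. If every $k$-fault round satisfies $\Psi^\dagger(f)\le f_k$, then the truncated round satisfies*

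$$\Phi^\dagger(f)\le e^z\sum_{k\ge0}\frac{z^k}{k!}f_k,\qquad z=w\tau+(N+M+2)M^{-3}.$$

*The same holds on a subspace of inputs and for an initial part of a round.*

*Proof.* We use a fault-path expansion, as in Ref. [23]. It suffices to treat bounded $f$, by monotone convergence. The Dyson series in $\tilde{\mathcal N}$ converges, and its terms of order $k$ have total absolute weight at most $(w\tau)^k/k!$.

Dilate the evolution under $\mathcal C$ between insertions. Each term of $\Phi^\dagger(f)$ then has the form $c\,W_B^\dagger fW_A$, where the isometries $W_A$ and $W_B$ contain the left and right insertions. Its Hermitian part is at most

$$\tfrac12|c|\,(W_A^\dagger fW_A+W_B^\dagger fW_B).$$

Both terms here describe channels with $k$ inserted unitaries.

A reset without an insertion has Kraus operators $P_g+sP_e$ and $\sqrt{1-s^2}\,\sigma_-$, where $P_{g,e}$ are the qubit projectors and $s=M^{-3}$. For any $f'\ge0$,

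$$(P_g+sP_e)f'(P_g+sP_e)\le(1+s)(P_gf'P_g+sP_ef'P_e).$$

The reset is therefore bounded by $(1+s)$ times the sum of a perfect reset and $s$ times complete dephasing. A round has at most $N+M+2$ resets. Multiplying the two expansions proves the claim. In a partial round, an unfinished reset is kept as a qubit channel. ∎

We repeatedly use the following **shift rule** in the Heisenberg picture. Let $f>0$ be a function of commuting quadratures, with $\ln f$ being $\lambda$-Lipschitz in $x$.

- Qubit channels leave $f$ unchanged, as do pulses whose quadrature commutes with all its arguments.
- Any part of a pulse that shifts $x$ by $\theta\sigma_z$ maps $f$ to $f(x+\theta\sigma_z)\le e^{\lambda|\theta|}f$. The same bound holds for an unconditional shift.

Each bound is proportional to the identity on the qubit. The bounds can therefore be iterated regardless of the qubit's state or its entanglement with the cavities.

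### III. Settling the latch

Let $B=2/\sin2u\ge1/u$, $v=\tan u$ and $U(\varphi)=e^{B\cos^2\varphi}$. On functions of $\varphi$, a clean settling step acts as the random walk $\varphi'=\varphi+\sigma u$, where $\sigma=\pm1$ has mean $\sin2\varphi$.

**Lemma 2.** *A clean settling step satisfies*

$$\mathbb E\,U(\varphi')\le e^{-v}U(\varphi)+7(1-e^{-v}).\tag{S3}$$

*The full settling stage with $k$ faults maps $U$ to an operator at most $8C^k$.*

*Proof.* Put $s=\sin2\varphi$ and $m=\cos^2\varphi$. The addition formula gives $U(\varphi')/U(\varphi)=e^{-v\cos2\varphi-\sigma s}$. Also

$$\mathbb E\,e^{-\sigma s}=\cosh s-s\sinh s\le1-s^2/2\le e^{-s^2/2}.$$

Using $\cos2\varphi=2m-1$ and $s^2=4m(1-m)$, we obtain

$$\mathbb E\,U(\varphi')\le U(\varphi)\,e^{-v+2(1-m)(v-m)}.$$

If $m\ge v$, Eq. (S3) follows. If $m<v$, the exponent is at most $v$ and $U\le e^{1/\cos^2u}\le3$. Then Eq. (S3) follows from $3(e^v-e^{-v})\le7(1-e^{-v})$.

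Now define $U_j=e^{-jv}U+7(1-e^{-jv})$. A clean step maps $U_j$ to at most $U_{j+1}$.

A step with $k_i\ge1$ faults shifts $\varphi$ by at most $u+k_id/(MA)$. Since $\ln U_j$ is $B$-Lipschitz and $U_j\le e^vU_{j+1}$, this step maps $U_j$ to at most $C^{k_i}U_{j+1}$. Finally, $Nv\ge B$, so $U_N\le8$. ∎

### IV. Moving the memory

**Lemma 3.** *Let $\Lambda$ be a coset of $2\ell\mathbb Z$. Put $\Delta(y)=(M/\ell)\operatorname{dist}(y,\Lambda)$ and $\Delta'(y)=\Delta(y+\ell)$. A $k$-fault round that moves $y$ satisfies*

$$\Psi^\dagger(e^{\Delta'/4})\le\begin{cases}8^{\eta/2}\,e^{\Delta/4},&k=0,\\[2pt] C^{k+1}e^{\Delta/4},&k\ge1.\end{cases}$$

*No assumption is made on the initial state of the latch or qubit.*

*Proof.* Outside the move stage, every control commutes with $y$, and each fault multiplies a weight in $y$ by at most $C$.

In a clean move step, $y$ shifts by $\pm\ell/M$. The direction differs from $\sigma\in\{\pm1\}$ with probability $r_\sigma=(1-\sigma\sin\varphi)/2$. With $j$ steps remaining, define

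$$f_j(y,\varphi)=\min_{\sigma=\pm1}\exp\Big[\tfrac14\Delta'\big(y+\sigma j\ell/M\big)+j\,r_\sigma(\varphi)\Big].$$

For fixed $\sigma$, a step in the wrong direction raises the exponent by at most $1/2$ relative to a step in the right one. Moreover, $1+r_\sigma(e^{1/2}-1)\le e^{r_\sigma}$. The mean of a minimum is at most the minimum of the means, so a clean step maps $f_j$ to at most $f_{j+1}$.

The function $\ln f_j$ is $(M/4\ell)$-Lipschitz in $y$ and $(M/2)$-Lipschitz in $\varphi$. It also satisfies $f_j\le e^{1/4}f_{j+1}$. By the shift rule, a step with $k_i\ge1$ faults maps $f_j$ to at most $C^{k_i}f_{j+1}$.

We start from $f_0=e^{\Delta'/4}$. Because $\Delta'(y\pm\ell)=\Delta(y)$ for both signs,

$$f_M=e^{\Delta/4}\,e^{M(1-|\sin\varphi|)/2}\le e^{\Delta/4}\,e^{(M/2)\cos^2\varphi}\le e^{\Delta/4}\,U^{\eta/2}.$$

It remains to propagate this backward through settling. Without faults, Jensen's inequality and Lemma 2 replace $U^{\eta/2}$ by $8^{\eta/2}$. With faults, use $U^{\eta/2}\le U$ and the proof of Lemma 2, with an extra factor $C$ per fault for the shift of $y$. The resulting bound is independent of the latch and qubit, so loading and erasure contribute only their fault factors. ∎

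### V. Rounds without faults

**Lemma 4.** *Consider a fault-free round whose input has $|Q|\le L/8$.*

1. *The moved quadrature $y$ shifts by at most $\ell$. Except with probability $5\eta/4$, it shifts by exactly $\sigma\ell$. The sign $\sigma$ has mean zero in a correction round and mean $-\sin(y/R)$ in a trim round.*
2. *In a correct-$x$ round, $x$ shifts by $\pm\ell/M$. The mean sign is within $9\sqrt\eta$ of $-\sin2\ell x$.*

*Proof.* Erasure maps $Q$ to $Q/L$ plus centered Gaussian noise of variance at most $1/2$. Loading then shifts $\varphi$ by $\sigma\pi/2$, with the stated mean of $\sigma$. Write $\xi=\varphi-\sigma\pi/2$.

Since $B/A^2\le1/3$, a Gaussian integral gives $\mathbb E\,e^{B\xi^2}\le7$ just after loading. Equation (S3) then gives $\mathbb E\,e^{B\sin^2\xi}\le7$ throughout settling. Jensen's inequality yields $\mathbb E\sin^2\xi\le(\ln7)/B\le2u$.

The walk has steps of size $u$. By Markov's inequality and a union bound, it ever visits $|\xi|>\pi/4$ with probability at most $7(N+1)e^{-B/2}$. Otherwise $\xi^2\le2\sin^2\xi$. At the end of settling, $\zeta=\min(|\xi|,4)$ therefore satisfies

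$$\mathbb E\,\zeta^2\le4u+112(N+1)e^{-B/2}\le5u.\tag{S4}$$

Each move step goes the wrong way with probability $r=\sin^2(\xi/2)\le\zeta^2/4$. Thus $M\,\mathbb E\,r\le5\eta/4$, which proves part 1.

For part 2, take $x=q$. Every operation before the final shift commutes with $q$, so we treat $q$ as a number. Purify the state, and regard each perfect reset as supplying a fresh qubit. Let $J$ translate $\varphi$ by $\pi/2$, and let $|\sigma\rangle$ denote the eigenstates of $\sigma_z$.

If $|\phi\rangle$ is the state after erasure, loading produces exactly

$$\frac{J+J^{-1}}{\sqrt2}\,|\phi'\rangle,\qquad|\phi'\rangle=S(-\varphi)|+\rangle|\phi\rangle .$$

This uses $S(-\varphi)J^\sigma=J^\sigma S(-\varphi-\sigma\pi/2)$ and $S(-\sigma\pi/2)|\sigma\rangle=|+\rangle$.

Each settling step anticommutes with $J^2$, because $S(2\varphi+2\pi)=-S(2\varphi)$. As $N$ is even, the isometry $W$ of the whole stage commutes with $J^2$. The settled state is therefore

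$$\frac{J+J^{-1}}{\sqrt2}\,|\phi''\rangle,\qquad|\phi''\rangle=J^{-1}WJ|\phi'\rangle .$$

In $|\phi''\rangle$, the variable $\varphi$ is distributed as $\xi$ above, so Eq. (S4) applies to it.

Consider the branch $J^\sigma|\phi''\rangle$ at a fixed value of $\xi$. Each move step leaves its fresh qubit in a state whose overlap with $e^{i\sigma\ell q/M}|+\rangle$ is

$$o=1-r+re^{-2i\sigma\ell q/M}.$$

Since $|o|\le1$ and $|o-1|\le2r$, we have $2-2\operatorname{Re}o^M\le4Mr$. After averaging over $\xi$, this branch lies within norm $\sqrt{5\eta}$ of

$$e^{i\sigma\ell q}\,J^\sigma|\phi''\rangle\,|+\rangle^{\otimes M}.$$

The first two unloading pulses map $J^\sigma|\phi''\rangle|+\rangle$ to $|\sigma\rangle|\phi''\rangle$, up to a norm error $\frac12(\mathbb E\,\zeta^2)^{1/2}$. The total error per branch is at most $3\sqrt\eta$.

The full state is thus within $3\sqrt{2\eta}$ of a product state in which the qubit is

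$$\frac{e^{i\ell q}|{\uparrow}\rangle+e^{-i\ell q}|{\downarrow}\rangle}{\sqrt2}.$$

This qubit has $\langle\sigma_y\rangle=-\sin2\ell q$. The actual mean differs by at most $6\sqrt{2\eta}<9\sqrt\eta$. The case $x=p$ follows by symmetry. ∎

### VI. Range of the quadratures

**Lemma 5.** *Let $x$ be any quadrature, and let the input to a truncated round have $|x|\le L/8$. At each time in the round, $\Pr(|x|>L/4)\le e^{-M}$. If $x$ is $Q$ or $P$, then at the end of the round $\Pr(|x|>L/8)\le e^{-M}$.*

*Proof.* The absolute shifts produced by the pulses of one round sum to at most 2 for $q$ and $p$. They sum to at most $A(\pi+Nu)$ for $Q$ and $(N+M+1)/A$ for $P$. All these bounds are $O(M^{3/2})$.

For $x=Q$ or $P$, damping with amplitude factor $s$ maps $e^{\pm x}$ to $e^{\pm sx+(1-s^2)/4}$. At the end of erasure, $s=1/L$. Each fault multiplies the bound by at most $C$.

The shift rule and Lemma 1 therefore give $\langle e^{\pm x}\rangle\le e^{L/8+O(M^{3/2})}$ at all times. For the latch they give $\langle e^{\pm x}\rangle\le e^{O(M^{3/2})}$ at the end of the round. Both claims follow from Markov's inequality and $L=M^2$. ∎

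### VII. Removing the truncation

**Lemma 6.** *Let $t_*=M+n\tau$. Suppose that in the truncated model each quadrature satisfies $\Pr(|x|>L/4)\le Ct_*e^{-cM}$ at all times up to $n\tau$. Then the states of the original and truncated models differ at time $n\tau$ by at most $t_*^Ce^{-cM}$ in trace norm.*

*Proof.* We first bound the moments in the truncated model. Let $f=\cosh(x/t_*)$. The Hamiltonian controls contribute at most $f/t_*$ to its time derivative. Latch damping contributes $-xf'/2+f''/4\le f/4t_*^2$.

For the noise, write $f^{1/2}A_m=A_m\mu_mf^{1/2}$ and $f^{1/2}B_m=B_m\nu_mf^{1/2}$. The functions $\mu_m(x)$ and $\nu_m(x)$ lie within $C/t_*$ of 1. The last identity in Eq. (S2) gives

$$\tilde{\mathcal N}^\dagger(f)=f^{1/2}\sum_mc_m\big(\nu_mB_m^\dagger A_m\mu_m-B_m^\dagger A_m\big)f^{1/2}\le\frac{Cw}{t_*}f.$$

Initially $\langle f\rangle\le C$. Grönwall's inequality then gives $\langle f\rangle\le C$ up to time $n\tau$.

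Let $\psi$ purify the truncated state at any such time. For a monomial $X$ of degree at most $k$, we use the standard estimate [24]

$$\|X\psi\|\le C_k\Big(\|\psi\|+\sum_x\|x^k\psi\|\Big).$$

It yields $\|X\psi\|\le C_kt_*^k$.

Now let $X=x_1\cdots x_k$ with $k\le d$, and let $\tilde X=h(x_1)\cdots h(x_k)$. Telescoping gives

$$(X-\tilde X)\psi=\sum_jx_1\cdots x_{j-1}\,\omega_j,\qquad\omega_j=\big(x_j-h(x_j)\big)h(x_{j+1})\cdots h(x_k)\psi .$$

The product of $h$ factors is a combination of displacements smaller than $L/4$, with coefficient sum at most $(2L)^d$. For each displaced copy of $\psi$, split the range of $x_j$ at $|x_j|=L/2$. Inside, use Eq. (S1). Outside, use the assumed tail probability, the moment bound and the Cauchy–Schwarz inequality. This gives $\|\omega_j\|\le t_*^Ce^{-cM}$.

Any monomial of degree at most $2d$ applied to $\omega_j$ has norm at most $t_*^C$. The inequality $\|Y\omega_j\|^2\le\|\omega_j\|\,\|Y^\dagger Y\omega_j\|$, with $Y=x_1\cdots x_{j-1}$, then gives

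$$\|(X-\tilde X)\psi\|\le t_*^Ce^{-cM}.$$

Apart from Pauli factors, $\mathcal N\rho$ is a sum of terms $X\rho Y^\dagger$ with coefficient sum at most $w\le1$. Each term satisfies

$$\|X\rho Y^\dagger-\tilde X\rho\tilde Y^\dagger\|_1\le\|(X-\tilde X)\psi\|\,\|Y\psi\|+\|\tilde X\psi\|\,\|(Y-\tilde Y)\psi\|.$$

Hence $\|(\mathcal N-\tilde{\mathcal N})\rho(t)\|_1\le t_*^Ce^{-cM}$ along the truncated evolution. The original propagator contracts the trace norm, so Duhamel's formula and integration over time complete the proof. ∎

### VIII. Upper bound on the lifetime

We prove Theorem 3. The term $\delta\mathcal D[\sigma_z]$ applies $\sigma_z$ at the times of a Poisson process of rate $\delta$. We show that a rare burst of these flips disables the control for long enough that photon loss destroys the memory.

Divide time into windows of length $t_0=1/\delta$. For one window, let $\Psi$ be the channel obtained by raising the flip rate to $\Gamma=100t_0$. Let $\Psi'$ be the same channel with the transverse qubit drive removed and $\sigma_z$ measured at the start.

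Split the state, including any reference system, into parts $\rho_{\rm d}$ and $\rho_{\rm o}$ that are diagonal and off-diagonal in $\sigma_z$. The transverse drive exchanges these parts and has norm at most 2. The remaining generator preserves them and damps $\rho_{\rm o}$ at rate at least $2\Gamma$. Thus $\|\rho_{\rm o}(t)\|_1\le e^{-2\Gamma t}+1/\Gamma$. Integrating its effect on $\rho_{\rm d}$ gives

$$\|\Psi-\Psi'\|_\diamond\le\frac{2+2t_0}{\Gamma}+e^{-2\Gamma t_0}\le0.05 .$$

Under $\Psi'$ the qubit follows a classical trajectory that is independent of the cavities. Given that trajectory, each cavity undergoes a displacement and pure loss with transmissivity at most $1/e<1/2$. Beam splitters and a copy of the classical record can therefore produce two outputs, each distributed as the output of $\Psi'$.

Optimal cloning limits the mean fidelity of either output to $5/6$ [25]. Equivalently, $F_\chi\le3/4$ whatever operations precede or follow $\Psi'$.

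Let $\Psi''$ be $\Psi$ conditioned on at most $2\Gamma t_0$ flips. By Chebyshev's inequality, this event has probability at least 0.99. Hence $\|\Psi''-\Psi'\|_\diamond\le0.07$, and any evolution containing $\Psi''$ has $F_\chi\le0.785$.

On a configuration of $k$ flips, the rate-$\delta$ process has density $e^{(\Gamma-\delta)t_0}(\delta/\Gamma)^k$ relative to the rate-$\Gamma$ process. The true window is therefore a mixture of channels that contains $\Psi''$ with probability

$$p_0=0.99\,(\delta/\Gamma)^{2\Gamma t_0}.$$

After $\lceil3/p_0\rceil$ windows, $F_\chi\le e^{-3}+0.785<0.9$. Their total duration is at most $\exp[C\delta^{-2}\ln(2/\delta)]$. ∎
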